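# Uncu's polynomial Göllnitz–Gordon identities from a difference of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Uncu's *On double sum generating functions in connection with some classical partition theorems* by cancelling common factors in one finite product and comparing coefficients. The only tool is the finite $q$-binomial theorem. The proof gives a stronger identity, containing an arbitrary sequence of weights. The same cancellation proves the other two theorems in Uncu's introduction.

## 1. The theorem, earlier proofs, and what is new

Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b,\dots;q)_n=(a;q)_n(b;q)_n\cdots$. For integers $A,B$, put

$$
{A\brack B}_q=\frac{(q;q)_A}{(q;q)_B\,(q;q)_{A-B}}\quad\text{if }0\le B\le A,
\qquad {A\brack B}_q=0\quad\text{otherwise}.
$$

We take $0<|q|<1$, which is no restriction for polynomial identities. Series in $z$ or $x$ may be read as formal power series.

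By the main theorem of [U] we mean its Theorem 1.1.

**Theorem 1 (Uncu).** *Let $G(m,n)=\frac{3m^2+m}{2}+2mn+n^2$. For every integer $N\ge0$,*

$$
\sum_{m,n\ge0}q^{G(m,n)}{2N-2m-2n+2\brack m}_q{N-m-n+1+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}
=\sum_{m,n\ge0}q^{m^2+n^2}{N-m+1\brack n}_{q^2}{n\brack m}_{q^2},\tag{1}
$$

$$
\sum_{m,n\ge0}q^{G(m,n)+2m+2n}{2N-2m-2n\brack m}_q{N-m-n+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}
=\sum_{m,n\ge0}q^{m^2+n^2+2n}{N-m\brack n}_{q^2}{n\brack m}_{q^2}.\tag{2}
$$

### Earlier proofs

I know of two proofs, both in Section 3 of [U].

1. **Combinatorial.** Following ideas of Kurşungöz and of Berkovich–Uncu, bounded Göllnitz–Gordon partitions are built from minimal configurations by reversible moves of pairs and singletons. Counting the moves gives the left sides. A theorem of Berkovich, McCoy and Orrick [BMO] is then cited for the right sides.
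2. **Computer-assisted.** The packages Sigma and qMultiSum supply recurrences for the summands, after a parity split on the left. These lead to a common third-order recurrence in $N$, and three initial values are checked for each identity.

I know of no simpler later proof. I could not search the literature, so this comparison and the references rest on [U] and on memory.

### What is new

We show that the diagonal $m+n=k$ on the left of (1) or (2) equals the row $n=k$ on the right, and that this equality is a single coefficient of an evident product identity. The proof uses no partitions, recurrences in $N$ or computer algebra, and no result of [U] or [BMO]. Since each $k$ is treated separately, it gives the following generalization.

**Theorem 2.** *For every integer $M$ and every sequence $w_0,w_1,\dots$,*

$$
\sum_{m,n\ge0}w_{m+n}\,q^{\binom{m+1}2}{2(M-m-n)\brack m}_q{M-m-n+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}
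=\sum_{m,k\ge0}w_k\,q^{m^2}{M-m\brack k}_{q^2}{k\brack m}_{q^2}.
$$

Comparing coefficients in two forms of a product is a classical technique. I recall that Guo and Yang [GY] used the related cancellation $(-z;q)_L/(z^2;q^2)_L=1/(z;q)_L$ in this way. Uncu also uses that cancellation for the gap-zero case of his Theorem 2.7, and he groups terms by $m+n$ elsewhere in [U]. The additional steps here are to use the product (4) below and to let its length depend on the coefficient being extracted.

## 2. Proof of Theorems 1 and 2

We use the two textbook forms of the finite $q$-binomial theorem ([A, Theorem 3.3]; a proof is also in the Appendix). For $L\ge0$,

$$
(-z;q)_L=\sum_{m\ge0}q^{\binom m2}{L\brack m}_qz^m,
\qquad
\frac1{(z;q)_{L+1}}=\sum_{n\ge0}{L+n\brack n}_qz^n.\tag{3}
$$

**Proof.** For every integer $L\ge0$,

$$
\boxed{\;(-zq;q)_{2L}\cdot\frac{1+z}{(z^2;q^4)_{L+1}}=(-zq;q^2)_L\cdot\frac1{(z;q^2)_{L+1}}\;}\tag{4}
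$$

Indeed, the left side has numerator $\prod_{j=0}^{2L}(1+zq^j)$ and denominator $\prod_{i=0}^{L}(1+zq^{2i})(1-zq^{2i})$, and the factors $1+zq^{2i}$ cancel.

By (3), the coefficient of $z^n$ in $(1+z)/(z^2;q^4)_{L+1}$ is ${L+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}$. Expand the other three factors of (4) by (3) as well, and compare coefficients of $z^k$:

$$
\begin{aligned}
\sum_{m+n=k}q^{\binom{m+1}2}{2L\brack m}_q{L+\lfloor n/2\rfloor\brack\lfloor n/2\rfloor}_{q^4}
&=\sum_{m=0}^kq^{m^2}{L\brack m}_{q^2}{L+k-m\brack k-m}_{q^2}\\
&=\sum_{m=0}^kq^{m^2}{L+k-m\brack k}_{q^2}{k\brack m}_{q^2}.
\end{aligned}\tag{5}
$$

The second equality holds term by term: both products of $q$-binomial coefficients vanish if $m>L$, and otherwise both equal

$$
\frac{(q^2;q^2)_{L+k-m}}{(q^2;q^2)_m\,(q^2;q^2)_{L-m}\,(q^2;q^2)_{k-m}}.
$$

Equation (5) also holds for $L<0$, since then every term is zero.

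Put $L=M-k$ in (5), multiply by $w_k$, and sum over $k\ge0$. Only $k\le M$ contributes. This proves Theorem 2.

Finally, $G(m,n)=(m+n)^2+\binom{m+1}2$. Hence (1) is the case $M=N+1$, $w_k=q^{k^2}$, and (2) is the case $M=N$, $w_k=q^{k^2+2k}$. ∎

This completes the proof of the main theorem. The remaining sections show what else the same idea gives.

## 3. Two by-products

**The little Göllnitz polynomial identities.** The choices $(M,w_k)=(N,q^{k^2+k})$ and $(N-1,q^{k^2+3k+1})$ in Theorem 2 are the two identities of [U, Theorem 4.5]. In [U] these have a separate computer-assisted proof.

**The partition interpretation.** Let $(l,M)=(1,N+1)$ or $(3,N)$. Consider the Göllnitz–Gordon partitions

$$l\le\lambda_1<\dots<\lambda_k\le2N+1,$$

in which parts differ by at least $2$ and no two even parts differ by exactly $2$. Put $L=M-k$ and $\mu_i=\lambda_i-l-2(i-1)$. This maps these partitions bijectively to the sequences

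$$0\le\mu_1\le\dots\le\mu_k\le2L$$

with no repeated odd value, and it lowers the sum by $k^2+(l-1)k$.

For $L<0$ there are no such sequences. For $L\ge0$ their generating function is the coefficient of $z^k$ on the right of (4), because each odd value $j\le 2L$ contributes $1+zq^j$ and each even value contributes $1/(1-zq^j)$.

Thus, with $w_k=x^kq^{k^2+(l-1)k}$, both sides of Theorem 2 count these partitions by size and number of parts. This recovers the interpretations of both sides of (1) and (2) on which Uncu's first proof relies.

## 4. The other two theorems in Uncu's introduction

Here we use the infinite $q$-binomial theorem and Euler's two expansions, all proved in the Appendix:

$$
\frac{(az;q)_\infty}{(z;q)_\infty}=\sum_{k\ge0}\frac{(a;q)_k}{(q;q)_k}z^k,\qquad
(-z;q)_\infty=\sum_{k\ge0}\frac{q^{\binom k2}z^k}{(q;q)_k},\qquad
\frac1{(z;q)_\infty}=\sum_{k\ge0}\frac{z^k}{(q;q)_k}.\tag{6}
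$$

**Theorem 3 ([U, Theorem 1.2]).**

$$
\sum_{m,n\ge0}\frac{q^{3\frac{m^2+m}2+2mn+n^2+3n+2m+1}}{(q;q)_m(q^4;q^4)_{\lfloor n/2\rfloor}}
=\frac1{(q,q^5,q^6;q^8)_\infty}-\frac1{(q^2,q^3,q^7;q^8)_\infty}.
$$

**Proof.** The cancellation (4) is equally valid for $L=\infty$. By (6), its coefficient of $z^k$ then reads

$$
\sum_{m+n=k}\frac{q^{\binom{m+1}2}}{(q;q)_m(q^4;q^4)_{\lfloor n/2\rfloor}}=\frac{(-q;q^2)_k}{(q^2;q^2)_k}.
$$

The exponent in the theorem is $k^2+3k+1+\binom{m+1}2$ with $k=m+n$. Also,

$$(-q^{-1};q^2)_{k+1}-(-q;q^2)_{k+1}=q^{-1}(1-q^{2k+2})(-q;q^2)_k.$$

So the left side of the theorem equals

$$
\sum_{k\ge0}q^{k^2+3k+1}\frac{(-q;q^2)_k}{(q^2;q^2)_k}=S(q^{-1})-S(q),
\qquad\text{where }S(a)=\sum_{k\ge0}q^{k^2+k}\frac{(-a;q^2)_k}{(q^2;q^2)_k}.
$$

The evaluation of $S(a)$ is Lebesgue's identity, and we include its standard proof. Expand $(-a;q^2)_k$ by (3), write $k=i+j$, and apply (6) twice. All the sums converge absolutely, and

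$$
\begin{aligned}
S(a)&=\sum_{i,j\ge0}\frac{a^iq^{2i^2+2ij+j^2+j}}{(q^2;q^2)_i(q^2;q^2)_j}
=\sum_{i\ge0}\frac{a^iq^{2i^2}(-q^{2i+2};q^2)_\infty}{(q^2;q^2)_i}\\
&=(-q^2;q^2)_\infty\sum_{i\ge0}\frac{a^iq^{2i^2}}{(q^4;q^4)_i}
=(-q^2;q^2)_\infty(-aq^2;q^4)_\infty.
\end{aligned}
$$

Now $(-q^2;q^2)_\infty=1/(q^2,q^6;q^8)_\infty$, and $(-q^r;q^4)_\infty=(q^{2r};q^8)_\infty/(q^r,q^{r+4};q^8)_\infty$ for $r=1,3$. Therefore

$$S(q^{-1})=\frac1{(q,q^5,q^6;q^8)_\infty},\qquad S(q)=\frac1{(q^2,q^3,q^7;q^8)_\infty}.\qquad∎$$

The two identities of [U, Theorem 1.3] are the cases $(z,a,p)=(xq,q^3,q^5)$ and $(xq^2,q,q^5)$ of the next statement. Its proof condenses the analytic argument indicated in Section 5 of [U], and I claim no novelty for it.

**Theorem 4.** *For $0<|p|<1$, writing $j=2h+e$ with $e\in\{0,1\}$,*

$$
\frac1{(z,az;p)_\infty}=\sum_{j\ge0}\frac{z^j}{(p^2;p^2)_h}\sum_{i=0}^h{h\brack i}_{p^2}\frac{(-a;p^2)_{i+e}\,(-ap;p^2)_i}{(p;p^2)_{i+e}}\,a^{2(h-i)}.
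$$

**Proof.** Factoring differences of squares gives

$$
\frac1{(z,az;p)_\infty}=\frac{(-az;p)_\infty}{(z;p)_\infty}\cdot\frac1{(a^2z^2;p^2)_\infty}.
$$

By (6), the coefficient of $z^{2h+e}$ on the right is

$$
\sum_{i=0}^h\frac{(-a;p)_{2i+e}}{(p;p)_{2i+e}}\cdot\frac{a^{2(h-i)}}{(p^2;p^2)_{h-i}}.
$$

Applying $(b;p)_{2i+e}=(b;p^2)_{i+e}(bp;p^2)_i$ with $b=-a$ and with $b=p$ gives the stated coefficient. ∎

## Appendix: the $q$-binomial theorem

For completeness, here is the classical proof of (3) and (6). The series $F(z)=(az;q)_\infty/(bz;q)_\infty=\sum_k c_kz^k$ satisfies $(1-bz)F(z)=(1-az)F(qz)$. Hence $(1-q^k)c_k=(b-aq^{k-1})c_{k-1}$ for $k\ge1$. Since $c_0=1$,

$$
c_k=\frac{(b-a)(b-aq)\cdots(b-aq^{k-1})}{(q;q)_k}.
$$

The choices $(a,b)=(-1,-q^L)$ and $(q^{L+1},1)$ give (3). The choices $(a,1)$, $(-1,0)$ and $(0,1)$ give (6).
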